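\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\x}{\mathrm x}
\newcommand{\y}{\mathrm y}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathfrak F}
\newcommand{\Prob}{\mathrm{Prob}}

\title[Limit shapes for restricted Mallows permutations]{A short derivation of limit shapes for restricted Mallows permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the uniqueness theorem and the algebraic equations of Gorin and Kenyon for limit shapes of Mallows permutations with forbidden rectangles and $q=e^{-r/N}$. Uniqueness follows from Pinsker's inequality and holds for $|r|<2$ in every domain. The equations follow from the fact that an exponential of the distribution function is piecewise bilinear in $e^{-rx}$ and $e^{-ry}$.
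\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Mallows measure gives a permutation of $N$ letters a weight $q^{\mathrm{inv}}$, where $\mathrm{inv}$ counts its inversions. For $q=e^{-r/N}$ a large random permutation has a deterministic limit shape, which was computed by Starr \cite{Starr} and, by a second method, by Starr and Walters \cite{SW}. Gorin and Kenyon \cite{GK} studied what happens when the permutation matrix has to avoid some rectangles of a fixed grid. For convex domains they identified this model with the $c\to0$ limit of the six-vertex model.

The limit shapes in \cite{GK} are maximizers of an energy functional, and the main result there has two parts. First, for $|r|$ below a threshold $r_0$, a smooth solution of the Euler--Lagrange equations is the unique maximizer \cite[Theorem 3.15]{GK}. The threshold depends on upper and lower bounds for the density of the solution. Second, in a convex domain a smooth solution is described by finitely many polynomial equations, and its density is piecewise rational in $e^{rx}$, $e^{ry}$ \cite[Theorem 4.9 and Corollary 4.11]{GK}. The first part is proved by expanding the energy and estimating small and large perturbations separately. The second is proved by solving a Cauchy problem for the Liouville equation in each rectangle, deriving jump conditions between rectangles, and matching the local solutions by M\"obius transformations.

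In this paper we obtain both parts from one form of the Euler--Lagrange equations,
$$
 g(x,y)=e^{\alpha(x)+\beta(y)+2rF(x,y)},
$$
where $g$ is the density and $F$ is the distribution function. This formula makes the energy difference equal to a relative entropy plus a quadratic term. Pinsker's inequality then gives uniqueness with the absolute constant $r_0=2$, see Theorem \ref{Theorem_unique}. Differentiating the condition that the marginals are uniform gives $\alpha'=\beta'=-r$, and so $W=e^{-rF}$ solves the \emph{linear} equations $W_{xx}=-rW_x$ and $W_{yy}=-rW_y$. Thus the solution is a bilinear interpolation of its values on the grid, see Theorem \ref{Theorem_bilinear}. The polynomial equations of \cite{GK} follow by linear algebra in Theorem \ref{Theorem_convex}. These three theorems and Lemma \ref{Lemma_factor} make up the whole proof, and they use no result of \cite{GK}.

One point in the statement of \cite[Theorem 3.15]{GK} needs a correction. The Euler--Lagrange equations are written there as a four-point relation. For convex domains, and for many others, this is equivalent to the formula above. For some non-convex domains it is strictly weaker, and then the theorem fails already at $r=0$. We prove the theorem as stated for exactly those domains where it is true (see Proposition \ref{Proposition_sharp}), and we prove it for all domains once the formula above replaces the four-point relation. As a supplement, Section \ref{Section_existence} shows that a solution always exists, so that for $|r|<2$ the description of the limit shape is unconditional. We do not address uniqueness for $|r|\ge2$.

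Several of the ingredients are known. Without restrictions, the product form of the Euler--Lagrange equation appears in \cite{Starr}, where the marginal conditions are also used to find exponential boundary values. In the same case $e^{-rF}$ is bilinear by the formula of \cite{SW}, which is that of Frank's copula \cite{Frank}. The function maximized in Section \ref{Section_existence} extends the ``four-square'' function of \cite{SW} to larger grids. Balancing Pinsker's inequality against a bounded interaction is a standard device for mean-field models, and the entropy decomposition we use is of the kind studied by Csisz\'ar \cite{Csiszar}. For a related family of Gibbs random permutations, uniqueness at high temperature was proved by a contraction argument in \cite[Theorem 1.13]{BDMW}. Finally, turning conditions on $2\times2$ minors into a three-term recurrence is familiar from frieze patterns \cite{Coxeter}.

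\section{Problem setup}

\subsection{Restricted permutons and their energy}
Fix $r\in\mathbb R$, grid points $0=\x_0<\dots<\x_k=1$ and $0=\y_0<\dots<\y_\ell=1$, and a $k\times\ell$ array $I$ of zeros and ones. The \emph{cell} $R_{uv}=(\x_{u-1},\x_u)\times(\y_{v-1},\y_v)$ lies in column $u$ and row $v$. It is \emph{allowed} if $I_{uv}=1$, and $\Omega$ denotes the union of the allowed cells. We call $I$ \emph{convex} if the allowed cells of each row and of each column are consecutive. As in \cite{GK}, the data is assumed \emph{non-degenerate}: the polytope
$$
 \mathcal B=\Bigl\{B_{uv}\ge0 \Bigm| B_{uv}=0\text{ if }I_{uv}=0,\quad \sum_v B_{uv}=\x_u-\x_{u-1},\quad \sum_u B_{uv}=\y_v-\y_{v-1}\Bigr\}
$$
contains an array that is positive on every allowed cell. In particular, each row and each column has an allowed cell.

A \emph{permuton} is a probability measure $\pi$ on $[0,1]^2$ with uniform marginals. Its distribution function is $F(x,y)=\pi([0,x]\times[0,y])$ and its height function is $h=y-F$. Let $\F$ be the set of height functions of permutons with $\pi(\Omega)=1$. If $\pi$ has a density $g=-h_{xy}$, then its \emph{energy} is
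\begin{equation}\label{eq_energy}
 \E(h)=\iint\bigl[h_{xy}\ln(-h_{xy})-rh_xh_y\bigr]=-\iint g\ln g+r\iint gF .
\end{equation}
Otherwise $\E(h)=-\infty$. Double integrals without limits are over $[0,1]^2$. The second equality in \eqref{eq_energy} is Fubini's theorem, since $-h_x=\int_0^yg(x,t)\,\dd t$ and $h_y=\int_x^1g(s,y)\,\dd s$.

By the variational principle \cite[Corollary 3.9]{GK}, a unique maximizer of $\E$ on $\F$ is the limit shape of the restricted Mallows permutations. This motivates the problem, but is not used below.

\subsection{Two forms of the Euler--Lagrange equations}

\begin{definition}\label{Definition_smooth}
A function $h\in\F$ with density $g$ is a \emph{smooth solution of class $[c,C]$}, $0<c<C$, if on each allowed cell $g$ extends continuously to the closure with values in $[c,C]$, and
\begin{equation}\label{eq_four_point}
 \ln\frac{g(x_1,y_1)\,g(x_2,y_2)}{g(x_1,y_2)\,g(x_2,y_1)}=2r\int_{x_1}^{x_2}\!\int_{y_1}^{y_2}g(x,y)\,\dd y\,\dd x
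\end{equation}
whenever the four points $(x_i,y_j)$ lie in $\Omega$.
\end{definition}

\begin{remark}
This is \cite[Definition 3.14]{GK}. The condition that the four points lie in $\Omega$ is implicit there, since otherwise the logarithm is undefined, and it is explicit in \cite[Proposition 3.11]{GK}. The versions of \eqref{eq_four_point} with one-sided limits on the grid lines follow by continuity.
\end{remark}

\begin{definition}\label{Definition_factorized}
A function $h\in\F$ with density $g$ is a \emph{factorized solution} if there are bounded functions $\alpha$ and $\beta$, continuous between grid points, such that
\begin{equation}\label{eq_factorized}
 g(x,y)=e^{\alpha(x)+\beta(y)+2rF(x,y)}\,\mathbf 1_\Omega(x,y).
\end{equation}
\end{definition}

Clearly \eqref{eq_factorized} implies \eqref{eq_four_point}. The converse depends on $I$.

\begin{definition}
The array $I$ is \emph{rigid} if the following holds for real arrays $\gamma_{uv}$ indexed by the allowed cells: if $\gamma_{uv}+\gamma_{u'v'}=\gamma_{uv'}+\gamma_{u'v}$ whenever all four terms are defined, then $\gamma$ has the form $\gamma_{uv}=a_u+b_v$.
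\end{definition}

\begin{lemma}\label{Lemma_factor}
If the allowed cells of each column are consecutive, in particular if $I$ is convex, then $I$ is rigid. If $I$ is rigid, then every smooth solution is factorized.
\end{lemma}

\begin{proof}
For the first claim we choose $a_u$ and $b_v$ row by row. A column which is allowed in row $v$ and in an earlier row is also allowed in row $v-1$. By the identity for rows $v-1$ and $v$, the difference $\gamma_{uv}-a_u$ is the same for all such columns. Call it $b_v$, taking $b_v=0$ if there are none. For the other columns allowed in row $v$, set $a_u=\gamma_{uv}-b_v$.

For the second claim, let $G=\ln g-2rF$ on $\Omega$. Then \eqref{eq_four_point} reads
$$
 G(x_1,y_1)+G(x_2,y_2)=G(x_1,y_2)+G(x_2,y_1).
$$
Let $(m_u,n_v)$ be the center of $R_{uv}$. By rigidity $G(m_u,n_v)=a_u+b_v$. For $(x,y)$ in an allowed cell $R_{uv}$ we can therefore write
$$
 G(x,y)=\bigl[G(x,y)-G(m_u,y)+a_u\bigr]+\bigl[G(m_u,y)-G(m_u,n_v)+b_v\bigr].
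$$
By the four-point identity, the first bracket depends only on $x$ and the second only on $y$.
\end{proof}

\section{Uniqueness of the maximizer}

\begin{theorem}\label{Theorem_unique}
Let $I$ be arbitrary, and let $\hat h$ be a factorized solution with density $\hat g$. Then for every $h\in\F$ with a density $g$,
\begin{equation}\label{eq_gap}
 \E(\hat h)-\E(h)\ge\frac{2-|r|}{4}\,\|g-\hat g\|_{L^1}^2 .
\end{equation}
Hence, for $|r|<2$, $\hat h$ is the unique maximizer of $\E$ on $\F$. If $I$ is rigid, then this applies to every smooth solution $\hat h$, of any class $[c,C]$.
\end{theorem}

\begin{proof}
We may assume $\E(h)>-\infty$. Put $f=g-\hat g$ and $D=\iint_\Omega g\ln(g/\hat g)$. Both marginals of $f$ vanish, so \eqref{eq_factorized} gives $\iint_\Omega f\ln\hat g=2r\iint f\hat F$. Next, take independent points $(X,Y)$ and $(\hat X,\hat Y)$ with densities $g$ and $\hat g$. Since $\Prob(X<\hat X)=\Prob(Y<\hat Y)=\frac12$, inclusion--exclusion yields
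$$
 \iint g\hat F=\Prob(\hat X<X,\ \hat Y<Y)=\Prob(X<\hat X,\ Y<\hat Y)=\iint\hat gF .
$$
Substituting these two identities into \eqref{eq_energy}, we get
\begin{equation}\label{eq_identity}
 \E(\hat h)-\E(h)=D+\iint_\Omega f\ln\hat g+r\iint(\hat g\hat F-gF)=D-r\iint f\,(F-\hat F).
\end{equation}
The horizontal and vertical lines through $(x,y)$ cut the square into four rectangles. As $f$ has zero marginals, its integral over each of them is $\pm(F-\hat F)(x,y)$. Thus $|F-\hat F|\le\frac14\|f\|_{L^1}$, and the last term of \eqref{eq_identity} is at most $\frac{|r|}4\|f\|_{L^1}^2$ in absolute value. Pinsker's inequality $D\ge\frac12\|f\|_{L^1}^2$ now gives \eqref{eq_gap}. The final assertion follows from Lemma \ref{Lemma_factor}.
\end{proof}

\begin{remark}
For completeness, here is the textbook proof of Pinsker's inequality \cite[Lemma 2.5]{Tsybakov}. For $t\ge0$ we have $3(t-1)^2\le(2t+4)(t\ln t-t+1)$, because the difference of the two sides has a double zero at $t=1$ and second derivative $4(\ln t+1/t-1)\ge0$. Taking $t=g/\hat g$ and applying the Cauchy--Schwarz inequality with weight $\hat g$ gives $\|f\|_{L^1}^2\le D\iint\frac{2g+4\hat g}{3}=2D$.
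\end{remark}

\section{Solving the Euler--Lagrange equations}

In this section $r$ need not be small.

\subsection{Bilinear interpolation}
Let $W=e^{-rF}$ and $W_{uv}=W(\x_u,\y_v)$. The marginals prescribe the boundary values
\begin{equation}\label{eq_boundary}
 W_{u0}=W_{0v}=1,\qquad W_{u\ell}=e^{-r\x_u},\qquad W_{kv}=e^{-r\y_v}.
\end{equation}

\begin{theorem}\label{Theorem_bilinear}
Let $r\ne0$, let $I$ be arbitrary, and let $h$ be a factorized solution. On each cell there are constants $a,b,c,d$ such that
\begin{align}
 W(x,y)&=d+be^{-rx}+ce^{-ry}+ae^{-r(x+y)},\label{eq_bilinear}\\
 g(x,y)&=-\frac{(ad-bc)\,r\,e^{r(x+y)}}{\bigl(a+be^{ry}+ce^{rx}+de^{r(x+y)}\bigr)^2}.\label{eq_rational}
\end{align}
Moreover, there are positive numbers $\lambda_u$, $\mu_v$ such that
\begin{equation}\label{eq_system}
 W_{u-1,v}W_{u,v-1}-W_{u-1,v-1}W_{uv}=r\,I_{uv}\lambda_u\mu_v,\qquad 1\le u\le k,\quad 1\le v\le\ell .
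\end{equation}
Conversely, every solution of \eqref{eq_boundary}, \eqref{eq_system} in positive numbers defines a factorized solution through the interpolation \eqref{eq_bilinear}.
\end{theorem}

\begin{proof}
Let $x\in(\x_{u-1},\x_u)$. In this strip $F_x(x,y)=\int_0^yg(x,t)\,\dd t$ is continuous, with $F_x(x,0)=0$ and $F_x(x,1)=1$. By \eqref{eq_factorized}, the last equality says
$$
 e^{-\alpha(x)}=\sum_{v=1}^{\ell}I_{uv}\int_{\y_{v-1}}^{\y_v}e^{\beta(y)+2rF(x,y)}\,\dd y .
$$
The right side is continuously differentiable in $x$. Taking the logarithmic derivative and using $g=\partial_yF_x$, we find
$$
 -\alpha'(x)=2r\int_0^1F_x\,g\,\dd y=r\bigl[F_x^2\bigr]_{y=0}^{y=1}=r .
$$
Hence $g_x=r(2F_x-1)g$, which also holds on the cells where $g=0$. Integrating over $[0,y]$ gives $F_{xx}=r(F_x^2-F_x)$, that is,
$$
 W_{xx}=-rW_x .
$$
By symmetry $\beta'=-r$ and $W_{yy}=-rW_y$ between grid lines. So on each cell $W$ is affine in $e^{-rx}$ and affine in $e^{-ry}$, which is \eqref{eq_bilinear}.

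Write $D_{uv}$ for the left side of \eqref{eq_system}, and set $\xi_u=e^{-r\x_u}-e^{-r\x_{u-1}}$, $\eta_v=e^{-r\y_v}-e^{-r\y_{v-1}}$. For any positive function of the form \eqref{eq_bilinear} we have $D_{uv}=-(ad-bc)\xi_u\eta_v$, and therefore
\begin{equation}\label{eq_density}
 F_{xy}=-\frac{WW_{xy}-W_xW_y}{rW^2}=-\frac{r(ad-bc)e^{-r(x+y)}}{W^2}=\frac{rD_{uv}}{\xi_u\eta_v}\,e^{2rF-rx-ry}.
\end{equation}
This proves \eqref{eq_rational}. Since $\alpha(x)+rx$ and $\beta(y)+ry$ are constant between grid points, and $\xi_u\eta_v>0$, comparing \eqref{eq_density} with \eqref{eq_factorized} gives \eqref{eq_system}.

Conversely, interpolating a positive solution of \eqref{eq_boundary}, \eqref{eq_system} gives a continuous function $W>0$. Then $F=-\frac1r\ln W$ has the boundary values of a permuton's distribution function. By \eqref{eq_density}, its mixed derivative on the cells is a function $g\ge0$ of the form \eqref{eq_factorized}. Summing over cells gives $F(x,y)=\int_0^x\int_0^yg$.
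\end{proof}

\subsection{Cross-ratio equations for convex $I$}
For functions $\phi,\psi$ with values in the projective line $\mathbb R\cup\{\infty\}$, we abbreviate the cross-ratio
$$
 [x,x';y,y']=\frac{\psi(y')-\phi(x)}{\psi(y)-\phi(x)}\cdot\frac{\psi(y)-\phi(x')}{\psi(y')-\phi(x')} .
$$

\begin{theorem}\label{Theorem_convex}
Let $r\neq0$, let $I$ be convex, and let $h$ be a smooth solution. Then $g$ has the form \eqref{eq_rational} on each cell. There are functions $\phi,\psi:[0,1]\to\mathbb R\cup\{\infty\}$, which on each grid interval are M\"obius transforms of $e^{rx}$ and $e^{ry}$ respectively, such that on $\Omega$
\begin{equation}\label{eq_phi_psi}
 g(x,y)=-\frac1r\cdot\frac{\phi'(x)\psi'(y)}{(\phi(x)-\psi(y))^2},
\end{equation}
and for all $u$ and $v$
\begin{align}
 e^{r(x-\x_{u-1})}&=\prod_{j=1}^\ell[\x_{u-1},x;\y_{j-1},\y_j]^{I_{uj}},& x&\in[\x_{u-1},\x_u],\label{eq_columns}\\
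 e^{r(y-\y_{v-1})}&=\prod_{i=1}^k[\x_{i-1},\x_i;\y_{v-1},y]^{I_{iv}},& y&\in[\y_{v-1},\y_v].\label{eq_rows}
\end{align}
The function $\phi$ is continuous, and $\psi$ is continuous at $\y_v$ whenever some column is allowed in both rows $v$ and $v+1$.
\end{theorem}

\begin{remark}
Setting $x=\x_u$ and $y=\y_v$ gives the $k+\ell$ polynomial equations of \cite[Theorem 4.9]{GK} for the numbers $\phi(\x_u)$, $\psi(\y_v)$. For other $x$ and $y$ we get the remaining equations of that theorem. Each product telescopes to one cross-ratio, so the grid values determine $\phi(x)$ and $\psi(y)$.

The proviso that adjacent rows share a column is tacit in \cite{GK}, where adjacent rows are glued along a common edge. If it fails, then $\Omega$ splits into pieces with no common rows or columns. The equations then split in the same way, and $\psi(\y_v)$ stands for the limit from within the piece concerned.
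\end{remark}

\begin{proof}[Proof of Theorem \ref{Theorem_convex}]
By Lemma \ref{Lemma_factor}, Theorem \ref{Theorem_bilinear} applies. For $1\le u<k$ define
$$
 T_u(v)=\frac{1}{W_{uv}}\left(\frac{W_{u-1,v}}{\lambda_u}+\frac{W_{u+1,v}}{\lambda_{u+1}}\right).
$$
By \eqref{eq_system},
$$
 T_u(v)-T_u(v-1)=\frac{r\mu_v\,(I_{uv}-I_{u+1,v})}{W_{u,v-1}W_{uv}} .
$$
The rows $v$ with $I_{uv}=I_{u+1,v}=1$ are consecutive, so there is a number $\tau_u$ with $T_u(v-1)=T_u(v)=\tau_u$ for all of them. Consider the recurrence
\begin{equation}\label{eq_recurrence}
 \frac{w_{u-1}}{\lambda_u}+\frac{w_{u+1}}{\lambda_{u+1}}=\tau_uw_u,\qquad 1\le u<k .
\end{equation}
Its solutions are parameterized by any two consecutive values. Choose a basis of solutions, and interpolate it to continuous functions $P_1,P_2$ on $[0,1]$ that are affine in $e^{-rx}$ between the points $\x_u$. These two functions are linearly independent on every grid interval.

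Let the allowed cells of row $v$ be those with $u_-\le u\le u_+$. For $j=v-1$ and $j=v$, the sequence $W_{u_--1,j},\dots,W_{u_+,j}$ satisfies \eqref{eq_recurrence} for $u_-\le u<u_+$, so it is a linear combination of the basis solutions. By \eqref{eq_bilinear}, on the closures of these cells
\begin{equation}\label{eq_rank_two}
 W(x,y)=P_1(x)Q_2(y)-P_2(x)Q_1(y),
\end{equation}
with $Q_1,Q_2$ affine in $e^{-ry}$ on $[\y_{v-1},\y_v]$. If rows $v$ and $v+1$ share a column, then their two definitions of $Q_1(\y_v),Q_2(\y_v)$ agree, by the linear independence of $P_1,P_2$.

As $W>0$, neither $(P_1,P_2)$ nor $(Q_1,Q_2)$ vanishes, so we can set $\phi=P_1/P_2$ and $\psi=Q_1/Q_2$. Then $W=P_2Q_2\,(\phi-\psi)$, and $g=-\frac1r(\ln W)_{xy}$ becomes \eqref{eq_phi_psi}, extended by continuity across the poles of $\phi$ and $\psi$. In particular, $\phi$ and $\psi$ are non-constant on each grid interval. If a rectangle $[x,x']\times[y,y']$ in the closure of an allowed cell has mass $m$, then \eqref{eq_rank_two} gives
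$$
 e^{rm}=\frac{W(x,y')\,W(x',y)}{W(x,y)\,W(x',y')}=[x,x';y,y'].
$$
The strips $[\x_{u-1},x]\times[0,1]$ and $[0,1]\times[\y_{v-1},y]$ have masses $x-\x_{u-1}$ and $y-\y_{v-1}$. Multiplying over their allowed parts gives \eqref{eq_columns} and \eqref{eq_rows}.
\end{proof}

\subsection{Existence of solutions}\label{Section_existence}
The proof of the main result of \cite{GK} is now complete. That result assumes that a solution is given, and the system \eqref{eq_system} lets us remove this assumption.

\begin{proposition}\label{Proposition_existence}
For every $r$ and all non-degenerate data there is a factorized solution.
\end{proposition}

\begin{proof}
Let $B$ maximize over the compact polytope $\mathcal B$ the continuous function
$$
 \Phi(B)=-\sum_{u,v}\int_0^{B_{uv}}\ln\frac{1-e^{-rt}}{r}\,\dd t-r\sum_{u<u',\ v>v'}B_{uv}B_{u'v'},
$$
where the integrand means $\ln t$ if $r=0$. Then $B$ is positive on the allowed cells. Otherwise, a step of size $\varepsilon$ towards an array of $\mathcal B$ that is positive on them would gain an amount of order $\varepsilon\ln\frac1\varepsilon$ and lose only $O(\varepsilon)$. By Lagrange multipliers, $\partial\Phi/\partial B_{uv}=a_u+b_v$ on the allowed cells.

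Let $F_{uv}=\sum_{i\le u,\,j\le v}B_{ij}$. The derivative of the second sum in $\Phi$ with respect to $B_{uv}$ is $(\x_{u-1}-F_{u-1,v})+(\y_{v-1}-F_{u,v-1})$. Exponentiating the Lagrange condition, we obtain positive $\lambda_u,\mu_v$ with
$$
 e^{-r(F_{u-1,v}+F_{u,v-1})}\,\frac{1-e^{-rB_{uv}}}{r}=I_{uv}\lambda_u\mu_v .
$$
For $r\ne0$ this is \eqref{eq_system} for $W_{uv}=e^{-rF_{uv}}$, and Theorem \ref{Theorem_bilinear} applies. For $r=0$ it reads $B_{uv}=I_{uv}\lambda_u\mu_v$, and we take $g=B_{uv}/\mathrm{Area}(R_{uv})$ on $R_{uv}$.
\end{proof}

Combining this with Theorems \ref{Theorem_unique} and \ref{Theorem_bilinear} gives the following statement. It confirms \cite[Conjecture 3.12]{GK}, on bounds for the density of a maximizer, in the range $|r|<2$.

\begin{corollary}\label{Corollary_unconditional}
For $|r|<2$ and all non-degenerate data, $\E$ has a unique maximizer on $\F$. It is a factorized solution, so its density is bounded away from $0$ and $\infty$ on $\Omega$. For $r\ne0$ it is the interpolation \eqref{eq_bilinear} of the unique positive array $W_{uv}$ that satisfies \eqref{eq_boundary} and \eqref{eq_system} for some positive $\lambda_u,\mu_v$.
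\end{corollary}

\section{Examples}

\subsection{A non-convex $3\times2$ array}
Let $r\neq0$, $\x=(0,\frac13,\frac23,1)$ and $\y=(0,\frac23,1)$, and forbid only the cell $R_{22}$. This array is rigid by Lemma \ref{Lemma_factor}. It was treated with mathematical software in \cite[Section 5.2]{GK}, and \eqref{eq_system} solves it by hand.

Put $t=e^{-r/6}$ and $w=W_{11}$. The equation $D_{22}=0$ gives $W_{21}=t^2w$, and then
$$
 D_{11}=1-w,\qquad D_{12}=w-t^2,\qquad D_{31}=t^2(w-t^2),\qquad D_{32}=t^8(1-w).
$$
By \eqref{eq_system}, these four numbers have the same sign and $D_{11}D_{32}=D_{12}D_{31}$. Hence $t^3(1-w)=w-t^2$, that is, $w=(t^2+t^3)/(1+t^3)$. This determines $W$ everywhere. For instance, on $R_{11}$,
$$
 g(x,y)=\frac{rKe^{-r(x+y)}}{\bigl(K-(1-e^{-rx})(1-e^{-ry})\bigr)^2},\qquad K=(1+t^3)(1-t^4),
$$
in agreement with \cite{GK}.

\subsection{Arrays that are not rigid}
Let $r=0$, take the uniform $3\times3$ grid, and forbid the three diagonal cells. Set $g=1$ on the cells with $v-u\equiv1\pmod 3$ and $g=2$ on those with $v-u\equiv2\pmod3$. No two columns share two allowed rows, so \eqref{eq_four_point} holds, and $g$ is a smooth solution of class $[1,2]$. Its energy $-\frac23\ln2$ is smaller than the energy $-\ln\frac32$ of the uniform density on $\Omega$. Thus \cite[Theorem 3.15]{GK} fails for this array, whatever $r_0$ is. The step that breaks down is \cite[Lemma 3.18]{GK}, which divides by values of the density on the sides of the square, and these may be zero.

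The obstruction is the one known for contingency tables with structural zeros, where moves on $2\times2$ subtables need not suffice \cite{AT}. It occurs for every array that is not rigid.

\begin{proposition}\label{Proposition_sharp}
If $I$ is not rigid, then for $r=0$ there is a smooth solution which does not maximize $\E$.
\end{proposition}

\begin{proof}
Take an array $\gamma$ that satisfies all the four-point identities but is not of the form $a_u+b_v$. Repeat the proof of Proposition \ref{Proposition_existence} for $r=0$, adding $\sum\gamma_{uv}B_{uv}$ to $\Phi$. We get $B\in\mathcal B$ with $B_{uv}=\lambda_u\mu_ve^{\gamma_{uv}}$ on the allowed cells. The piecewise constant density $B_{uv}/\mathrm{Area}(R_{uv})$ satisfies \eqref{eq_four_point} but not \eqref{eq_factorized}. By Corollary \ref{Corollary_unconditional}, it is not the maximizer.
\end{proof}

\end{document}
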